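\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{{\sf s}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\ }

\title{Axioms for transposition of variables need unbounded quantifier depth, but only three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andr\'eka, N\'emeti and Tuza proved that, for finite $\alpha\ge3$, any equational axiom set for the representable polyadic equality algebras of dimension $\alpha$ has members with arbitrarily many variables in which a transposition, a cylindrification and a diagonal occur. We strengthen this in three ways. The theorem holds in every infinite dimension. In all dimensions, arbitrary first-order axiom sets need sentences of unbounded quantifier depth containing a transposition and a cylindrification. In finite dimension, these sentences must contain two overlapping transpositions. We also show that representable cylindric algebras have no axiom set of bounded depth, a case left open by Egrot and Hirsch.

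Depth cannot be replaced here by the number of variables: every variety of cylindric or polyadic equality algebras has a first-order axiom set with three variables, and for the representable algebras three is the least possible number. These results answer the three problems posed by Andr\'eka, N\'emeti and Tuza.
\end{abstract}

\section{Introduction}\label{intro}

Exchanging two variables in a formula is one of the simplest operations of logic. Its laws become complicated, however, once formulas are taken up to logical equivalence. This paper is about how complicated a complete list of these laws must be when the list itself may be written in first-order logic.

Let $\alpha\ge3$ be an ordinal, finite or infinite, and consider logic with the variables $v_i$, $i<\alpha$. The meaning of a formula in a model on a set $U$ is a subset of $U^\alpha$. Disjunction and negation become union $+$ and complement $-$. The quantifier $\exists v_i$, the formula $v_i=v_j$ and the exchange of $v_i$ with $v_j$ become the {\it cylindrification}, the {\it diagonal} and the {\it transposition}
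\begin{align*}
C_iX&=\{s\in U^\alpha : s(i/u)\in X\mbox{ for some }u\in U\},\\
D_{ij}&=\{s\in U^\alpha: s_i=s_j\},\\
P_{ij}X&=\{s\in U^\alpha: s\circ[i,j]\in X\}.
\end{align*}
Here $s(i/u)$ is $s$ with its $i$th entry changed to $u$, and $[i,j]$ is the permutation exchanging $i$ and $j$. An algebra of subsets of $U^\alpha$ with these operations is a {\it set algebra} with {\it base} $U$, and $Pse_\alpha$ is the class of all of them. The operation symbols are $+,-,c_i,d_{ij},p_{ij}$, and an algebra in this language is {\it polyadic-type}. Its {\it cylindric reduct} is obtained by forgetting the $p_{ij}$.

A polyadic-type algebra is {\it representable} if it satisfies all equations true in $Pse_\alpha$. The variety of these algebras is $RPEA_\alpha$; for infinite $\alpha$ it is usually called $RQEA_\alpha$. The variety $RCA_\alpha$ is defined in the same way in the language without transpositions. For finite $\alpha$, the equations of $RPEA_\alpha$ are exactly the laws of $\alpha$-variable formulas modulo logical equivalence \cite[Proposition 1]{ANT}. They include the following, where $\tau=[i,j]$.
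\[
\begin{array}{llll}
{\bf (P1)}& p_{ij}(x+y)=p_{ij}x+p_{ij}y, &{\bf (P5)}& p_{ij}p_{kl}x=p_{\tau(k)\tau(l)}p_{ij}x,\\
{\bf (P2)}& p_{ij}(-x)=-p_{ij}x, &{\bf (P6)}& p_{ij}p_{ij}x=x,\\
{\bf (P3)}& p_{ij}c_kx=c_{\tau(k)}p_{ij}x, &{\bf (P7)}& p_{ii}x=x,\\
{\bf (P4)}& p_{ij}d_{kl}=d_{\tau(k)\tau(l)}, &{\bf (P8)}& p_{ij}(x\cdot d_{ij})=x\cdot d_{ij}.
\end{array}
\]
By a {\it polyadic equality algebra} we mean a polyadic-type algebra that satisfies (P1)--(P8) and the axioms of cylindric algebras \cite{HMT}; compare \cite[Theorem 7]{ANT}.

Monk \cite{Mo} and Johnson \cite{Jo} showed that $RCA_\alpha$ and $RPEA_\alpha$ are not finitely axiomatizable. Andr\'eka \cite{An} showed that equations with finitely many variables do not suffice for $RCA_\alpha$. The transpositions add a difficulty of their own.

\head{Theorem A} (Andr\'eka, N\'emeti and Tuza \cite[Theorem 2]{ANT}).
{\it Let $\alpha$ be finite and $n<\omega$. Any set of equations defining $RPEA_\alpha$ has a member with more than $n$ variables that contains a transposition, a cylindrification and a diagonal.}

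\bigskip
A {\it first-order axiom set} for a class is a set of sentences whose models are exactly the members of the class. The {\it quantifier depth} of a sentence is the greatest number of nested quantifiers in it; terms may be arbitrarily long. An equation counts as its universal closure, so its depth is its number of variables. In general the two measures differ, since a variable can be quantified repeatedly. For relation algebras the following is known.

\head{Theorem B} (Egrot and Hirsch \cite{EH}).
{\it The representable relation algebras have no first-order axiom set of bounded quantifier depth.}

\bigskip
Egrot and Hirsch report that they could not prove the analogue for cylindric algebras \cite[Remark 4.7]{EH}. The authors of Theorem A ask how far it extends.

\head{Problem C} (\cite[Problems 3, 2 and 1, respectively]{ANT}).
\begin{description}
\item[(i)] For infinite $\alpha$, do equations with finitely many variables suffice to define $RPEA_\alpha$, either outright or over $RCA_\alpha$?
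\item[(ii)] For finite $\alpha$, do first-order sentences with finitely many variables suffice to define $RPEA_\alpha$ over $RCA_\alpha$?
\item[(iii)] Say that $p_{ij}$ is {\it representable} in an algebra if some isomorphism turns $p_{ij}$ and all the cylindric operations into the set operations on some $U^\alpha$. For finite $\alpha$, must a polyadic equality algebra be representable if each $p_{ij}$ is representable in it?
\end{description}
Arguments for a negative answer to the first half of (i) were proposed by Sain and Thompson \cite{ST} and by Sayed Ahmed (see \cite{SA}). Errors in the arguments of these authors are described in \cite[Section 10]{ANT}. That (P1)--(P8) do not suffice over $RCA_\alpha$ in infinite dimension was proved in \cite{ANS}.

Our main theorem follows. Two transpositions $p_{ij},p_{kl}$ with $i\ne j$ and $k\ne l$ {\it overlap} if $\{i,j\}$ and $\{k,l\}$ have exactly one common element.

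\begin{theorem}\label{main}
Let $\alpha\ge3$ be any ordinal, let $\Sigma$ be a first-order axiom set for $RPEA_\alpha$, and let $n<\omega$. Then some $\varphi\in\Sigma$ has all the following properties.
\begin{description}
\item[(a)] The quantifier depth of $\varphi$ is greater than $n$.
\item[(b)] A cylindrification and a transposition occur in $\varphi$.
\item[(c)] If $\alpha$ is finite, two overlapping transpositions occur in $\varphi$.
\item[(d)] If $\Sigma$ consists of equations, or of prenex universal sentences, then $\varphi$ has more than $n$ variables and contains a diagonal.
\end{description}
\end{theorem}

This contains Theorem A, and it answers both halves of Problem C(i) in the negative. The same construction settles the case left open by Egrot and Hirsch, and also Problem C(iii).

\begin{theorem}\label{cyl}
For no $\alpha\ge3$ does $RCA_\alpha$ have a first-order axiom set of bounded quantifier depth.
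\end{theorem}

\begin{theorem}\label{each}
For each finite $\alpha\ge3$ there is a finite nonrepresentable polyadic equality algebra of dimension $\alpha$ in which every $p_{ij}$ is representable.
\end{theorem}

One might expect that ``depth'' could be improved to ``number of variables'' in Theorem \ref{main}(a). It cannot.

\begin{theorem}\label{three}
Let $\alpha\ge3$. Every variety of cylindric algebras, and every variety of polyadic equality algebras, of dimension $\alpha$ has a first-order axiom set in which only three variables occur. Neither $RCA_\alpha$ nor $RPEA_\alpha$ has one with two variables.
\end{theorem}

Thus the answer to Problem C(ii) is yes. Theorem \ref{three} also settles the finite-variable question for $RCA_\alpha$ and $RPEA_\alpha$ themselves, which goes back to Hirsch and Hodkinson \cite{HH} and is recorded as open in \cite[Section 9]{ANT}.

Theorem \ref{main} is a consequence of the following statement about algebras.

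\begin{theorem}\label{alg}
For every $\alpha\ge3$ and $n<\omega$ there is a polyadic equality algebra $\A$ of dimension $\alpha$ with the following properties.
\begin{description}
\item[(i)] $\A$ is not representable.
\item[(ii)] $\A$ satisfies the same sentences of quantifier depth at most $n$ as some representable algebra.
\item[(iii)] The cylindric reduct and the cylindrification-free reduct of $\A$ are isomorphic to reducts of representable algebras. If $\alpha$ is finite, so is every reduct that does not keep two overlapping transpositions.
\item[(iv)] The diagonal-free reduct of $\A$ embeds into the diagonal-free reduct of a representable algebra.
\end{description}
\end{theorem}

Indeed, by (i) some $\varphi\in\Sigma$ fails in $\A$, although $\varphi$ holds in all representable algebras. Then (ii) gives (a), and (iii) gives (b) and (c). A prenex universal sentence with at most $n$ variables is equivalent to one of depth at most $n$, and it passes to subalgebras. So (ii) and (iv) give (d).

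Section \ref{con} constructs an algebra $\A_q$ for each $q$ coprime to $6$, and Section \ref{non} shows that it is not representable. Section \ref{close} finds representable algebras that are hard to distinguish from $\A_q$. Section \ref{red} treats reducts and completes the proofs of Theorems \ref{cyl}, \ref{each} and \ref{alg}. Section \ref{var}, which can be read independently, proves Theorem \ref{three}. Section \ref{last} describes the origins of the methods and poses two problems.

\section{The construction of $\A_q$}\label{con}

We identify an ordinal with the set of smaller ordinals. Let $G$ be the group of permutations of $\alpha$ that move only finitely many elements. It acts on $\alpha$-sequences by $gs=s\circ g^{-1}$, and this action is free on repetition-free sequences. For sets of sequences we have $P_{ij}X=[i,j]X$ and $gC_iX=C_{g(i)}gX$.

Fix a positive integer $q$ coprime to $6$, and put
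\[ r=2\ \mbox{ if $\alpha$ is infinite},\qquad r=3\ \mbox{ if $\alpha$ is finite}.\]

\head{Step 1.}
We define a set $I$, a group $\Gamma_0$ of permutations of $I$, and a set $\bar R\subseteq I^\alpha$.

If $\alpha$ is infinite, let $I=\alpha\cup\{*\}$, where $*$ is a new element. Let $\Gamma_0$ consist of the permutations of $I$ that move finitely many elements, and let $\bar R=\{\beta|_\alpha:\beta\in\Gamma_0\}$. Note that $\beta|_\alpha$ determines $\beta$.

If $\alpha$ is finite, let $I$ be the disjoint union of $\Z_5$ and sets $I_i$, $3\le i<\alpha$, each a copy of the symmetric group on $\Z_5$. Let $\Gamma_0$ consist of all permutations of $I$ preserving each of these sets. Let $\bar R$ consist of the sequences $b$ such that $b_0,b_1,b_2$ are distinct elements of $\Z_5$ and $b_i\in I_i$ for $i\ge3$.

In both cases $\bar R$ is a $\Gamma_0$-orbit of repetition-free sequences, with the following property.
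\begin{description}
\item[(S)] For each $b\in\bar R$ there is a set $I(b)\subseteq I$ of size $2r-1$ such that a sequence $b'$ agreeing with $b$ outside $r$ lies in $\bar R$ iff $b'_0,\dots,b'_{r-1}$ are distinct elements of $I(b)$.
\end{description}
Namely, $I(\beta|_\alpha)=\{\beta(0),\beta(1),\beta(*)\}$ in the first case, and $I(b)=\Z_5$ in the second.

\head{Step 2.}
Let $W=I\times\Z_q$. The sets $\{b\}\times\Z_q$ are the {\it blocks}, and $E$ is the relation of lying in the same block. Let $J=(2r-1)\times\Z_q$, and write $j\sim j'$ if $j,j'\in J$ have the same first coordinate. A {\it chart} is an injection $e:J\to W$ such that $(e(j),e(j'))\in E$ iff $j\sim j'$. Every union of $2r-1$ blocks is the range of a chart. Let $U$ be the disjoint union of $W$ and the set of all charts, and let
\[F_j=\{(e(j),e): e\mbox{ is a chart}\}\qquad(j\in J).\]

Let $\Gamma$ be the group of the permutations $(b,a)\mapsto(\gamma(b),a+\xi_b)$ of $W$, where $\gamma\in\Gamma_0$ and $\xi\in\Z_q^I$ has finitely many nonzero entries. It acts on charts by composition, and hence on $U$ and on $U^\alpha$. It preserves $E$ and each $F_j$. The $\Gamma$-invariant subsets of $U^\alpha$ form a set algebra $\B$. Its set of atoms $At\B$ is the set of $\Gamma$-orbits, and $G$ permutes these.

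For $s=\langle(b_i,a_i):i<\alpha\rangle\in W^\alpha$ write $\bar s=\langle b_i:i<\alpha\rangle$. Let
\[R=\{s\in W^\alpha:\bar s\in\bar R\mbox{ and only finitely many $a_i$ are nonzero}\},\]
and for $s\in R$ put $|s|=\sum_i a_i\in\Z_q$. As $\bar R$ is a $\Gamma_0$-orbit of repetition-free sequences, $R$ is a $\Gamma$-orbit, that is, an atom of $\B$.

Let $K=\{g\in G:gR=R\}$ and ${\cal O}=\{gR:g\in G\}$. If $\alpha$ is infinite, then $K=G$ and ${\cal O}=\{R\}$. If $\alpha$ is finite, then $K$ is the symmetric group on $\{0,1,2\}$. In both cases ${\cal O}$ is finite and its size does not depend on $q$.

\head{Step 3.}
We split the atoms in ${\cal O}$. By a {\it $K$-set} we mean a finite nonempty set $\Omega$ with an action of $K$. Let $\Omega^*$ be the induced $G$-set. Its elements are the classes $\langle g,\theta\rangle$ of pairs in $G\times\Omega$ under the identifications $\langle gk,\theta\rangle=\langle g,k\theta\rangle$ for $k\in K$, and $G$ acts by $h\langle g,\theta\rangle=\langle hg,\theta\rangle$. Put
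\[At(\Omega)=(At\B-{\cal O})\cup\Omega^*.\]
Define $\pi:At(\Omega)\to At\B$ by $\pi\langle g,\theta\rangle=gR$ and by $\pi a=a$ for $a\notin\Omega^*$. This map is onto and commutes with the action of $G$. Over each member of ${\cal O}$ it has a fibre of size $|\Omega|$. For $X\subseteq At(\Omega)$ and $Y\in\B$ let
\[X\dn=\bigcup\{\pi a:a\in X\},\qquad Y\up=\{a\in At(\Omega):\pi a\subseteq Y\}.\]
Let $\A(\Omega)$ be the Boolean algebra of all subsets of $At(\Omega)$, with
\[c_iX=(C_iX\dn)\up,\qquad d_{ij}=(D_{ij})\up,\qquad p_{ij}X=[i,j]X.\]

\begin{lemma}\label{basic}
The map $Y\mapsto Y\up$ embeds $\B$ into $\A(\Omega)$, and $\A(\Omega)$ satisfies {\rm (P1)--(P8)}.
\end{lemma}

\begin{proof}
The map is a Boolean homomorphism, we have $(Y\up)\dn=Y$, and both arrows commute with $G$. This gives the first statement, as well as (P3) and (P4). Equations (P1), (P2) and (P5)--(P7) hold because $G$ acts on $At(\Omega)$. For $i\ne j$, no member of ${\cal O}$ meets $D_{ij}$. So $d_{ij}$ consists of atoms of $\B$ contained in $D_{ij}$, and $[i,j]$ fixes each of them. This gives (P8).
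\end{proof}

\head{Step 4.}
We define two $K$-sets $\Lambda$ and $\Theta$, each with $r$ elements.
\begin{itemize}
\item If $\alpha$ is infinite, both are $\{1,-1\}$. A permutation acts on $\Lambda$ by multiplication with its sign, and on $\Theta$ trivially.
\item If $\alpha$ is finite, both are $\{0,1,2\}$. The action on $\Lambda$ is the natural one. On $\Theta$, odd permutations act as $[0,1]$ and even ones trivially.
\end{itemize}
In both cases some point of $\Theta$ is fixed by all of $K$. Write $m\Omega$ for the disjoint union of $m\ge1$ copies of $\Omega$. Our algebra is
\[\A_q=\A(q\Theta).\]

\section{Nonrepresentability of $\A_q$}\label{non}

We use the terms $\s^i_jx=c_i(d_{ij}\cdot x)$ for $i\ne j$, and $\s^i_ix=x$. In a set algebra, $s\in\s^i_jX$ iff $s(i/s_j)\in X$. Symmetric difference is denoted by $\oplus$.

\begin{lemma}\label{nonrep}
Let $\Omega$ be a $K$-set.
\begin{description}
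\item[(i)] If $|\Omega|>rq$, then the cylindric reduct of $\A(\Omega)$ is not in $RCA_\alpha$.
\item[(ii)] If $|\Omega|=rq$ and $K$ fixes some $\theta_0\in\Omega$, then $\A(\Omega)$ is not representable. In particular, $\A_q$ is not representable.
\end{description}
\end{lemma}

\begin{proof}
Take variables $x$, $z$, $f_j$ ($j\in J$) and $y_\theta$ ($\theta\in\Omega$), and abbreviate
\[w=c_1\cdots c_{r-1}x,\qquad z_{01}=z,\qquad z_{02}=\s^1_2z,\qquad z_{12}=\s^0_1\s^1_2z.\]
Consider the following finite list, in which inequalities are read as equations in the usual way.
\begin{description}
\item[(E1)] $c_2z=z$, \ $c_2f_j=f_j$, \ $c_0f_j=c_0f_{j'}$.
\item[(E2)] $f_j\cdot\s^0_2f_{j'}\le(\pm d_{02})\cdot(\pm z_{02})$, where the first factor is uncomplemented iff $j=j'$, and the second iff $j\sim j'$.
\item[(E3)] $x\le c_1\bigl(-c_0(w\oplus\sum_jf_j)\bigr)$.
\item[(E4)] $x=\prod_{i<r}\s^0_iw\cdot\prod_{i<k<r}-z_{ik}$.
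\item[(E5)] $y_\theta\le x$, \ $c_0y_\theta=c_0x$, \ and $y_\theta\cdot y_{\theta'}=0$ for $\theta\ne\theta'$.
\item[(E6)] $p_{01}y_{\theta_0}=y_{\theta_0}$ if $r=2$, \ and $p_{01}p_{12}y_{\theta_0}=y_{\theta_0}$ if $r=3$.
\end{description}
Let ${\cal E}$ be (E1)--(E5) in case (i), and (E1)--(E6) in case (ii). Only the indices $0,1,2$ occur in ${\cal E}$.

\medskip
{\it ${\cal E}$ has a solution with $x\ne0$ in $\A(\Omega)$.} In $\B$ take $x=R$, $z=\{s:(s_0,s_1)\in E\}$ and $f_j=\{s:(s_0,s_1)\in F_j\}$. Then (E1) and (E2) hold by the definition of a chart. By (S), we have $s\in w$ iff $s$ agrees outside $r$ with some $t\in R$ and $s_0\in I(\bar t)\times\Z_q$. This description and (S) give (E4). For $t\in R$, a chart with range $I(\bar t)\times\Z_q$ is a witness for $c_1$ in (E3). Transfer these elements to $\A(\Omega)$ by Lemma \ref{basic}, and put $y_\theta=\{\langle {\rm id},\theta\rangle\}$. Then (E5) holds, and so does (E6) in case (ii).

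\medskip
{\it ${\cal E}$ has no solution with $x\ne0$ in a $3$-dimensional set algebra.} Suppose there is one, with base $V$, and fix $t\in x$. By (E1), $z=Z\times V$ and $f_j=F'_j\times V$ for binary relations $Z,F'_j$ on $V$. Let $V_0=\{u:t(0/u)\in w\}$, so that $t_0\in V_0$. Since $c_1w=w$, (E3) gives $e\in V$ such that
\[V_0=\{u:(u,e)\in F'_j\mbox{ for some }j\in J\}.\]
As $V_0$ is nonempty, (E1) shows that for every $j$ there is $u_j$ with $(u_j,e)\in F'_j$. By (E2), $u_j$ is unique, $j\mapsto u_j$ is a bijection from $J$ onto $V_0$, and $(u_j,u_{j'})\in Z$ iff $j\sim j'$. So $Z$ divides $V_0$ into $2r-1$ classes of size $q$.

Let $X$ be the set of $r$-tuples which, substituted for the first $r$ entries of $t$, give a member of $x$. Define $Y_\theta\subseteq X$ from $y_\theta$ in the same way. By (E4), $X$ consists of the $r$-tuples from $V_0$ whose entries lie in distinct classes. Call a maximal subset of $X$ whose members agree outside coordinate $0$ a {\it line}. Each line has $rq$ members. The number $L$ of lines is $3q$ if $r=2$, and $5q\cdot4q$ if $r=3$. Since $q$ is coprime to $6$, $r$ does not divide $L$.

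By (E5), the $Y_\theta$ are disjoint and each of them meets every line. Hence $|\Omega|\le rq$, a contradiction in case (i). In case (ii), each $Y_\theta$ meets each line exactly once, so $|Y_{\theta_0}|=L$. By (E6), $Y_{\theta_0}$ is closed under cyclic shifts. Its members are repetition-free, so each orbit of the shift has $r$ elements. Thus $r$ divides $L$, a contradiction again.

\medskip
Now consider the equation
\begin{equation}\label{wit}
x\le c_0c_1c_2\sum\{\sigma\oplus\tau:(\sigma=\tau)\in{\cal E}\}.
\end{equation}
It fails in $\A(\Omega)$ at the solution found above. Suppose that in a member of $Pse_\alpha$ some sequence $t$ belongs to the left side but not to the right side. Intersect all elements with the set of sequences agreeing with $t$ outside $\{0,1,2\}$. For the operations with indices below $3$, this is a homomorphism into a $3$-dimensional set algebra. It produces a solution of ${\cal E}$ with $x\ne0$, which is impossible. So (\ref{wit}) is true in $Pse_\alpha$. In case (i) it contains no transposition.
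\end{proof}

\section{Representable algebras close to $\A_q$}\label{close}

We obtain representations from colourings of $R$. For a surjection $\kappa:V\to U$ and $Y\subseteq U^\alpha$, let $Y^\kappa=\{s\in V^\alpha:\kappa\circ s\in Y\}$. An {\it $\Omega$-colouring} of $R^\kappa$ is a map $\chi:R^\kappa\to\Omega$ such that
\begin{itemize}
\item $\chi(ks)=k\chi(s)$ for all $k\in K$, and
\item for all $s\in R^\kappa$, $i<\alpha$ and $\theta\in\Omega$, some $s(i/v)\in R^\kappa$ has colour $\theta$.
\end{itemize}
When $\kappa$ is the identity, we speak of a colouring of $R$.

\begin{lemma}\label{colrep}
If $R^\kappa$ has an $\Omega$-colouring, then the diagonal-free reduct of $\A(\Omega)$ embeds into that of the algebra of all subsets of $V^\alpha$. If $R$ has an $\Omega$-colouring, then $\A(\Omega)$ is isomorphic to a member of $Pse_\alpha$.
\end{lemma}

\begin{proof}
Define $\lambda:V^\alpha\to At(\Omega)$ by $\lambda(gs)=\langle g,\chi(s)\rangle$ for $g\in G$ and $s\in R^\kappa$. For all other sequences $s$, let $\lambda(s)$ be the atom of $\B$ containing $\kappa\circ s$. If $gs=g's'$ with $s,s'\in R^\kappa$, then $g^{-1}g'\in K$; so $\lambda$ is well defined by the first condition on $\chi$. It is onto and commutes with $G$. Hence $h(X)=\lambda^{-1}(X)$ is a Boolean embedding that preserves the transpositions. Also $h(Y\up)=Y^\kappa$ for $Y\in\B$.

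For each $a\in At(\Omega)$ we have $C_i\lambda^{-1}(a)=C_i\bigl((\pi a)^\kappa\bigr)$. This is trivial if $a\notin\Omega^*$. For $a=\langle g,\theta\rangle$ it follows from the second condition on $\chi$, applied to the coordinate $g^{-1}(i)$. Taking unions and using that $\kappa$ is onto, we get
\[C_ih(X)=C_i\bigl((X\dn)^\kappa\bigr)=(C_iX\dn)^\kappa=h(c_iX).\]
If $\kappa$ is the identity, then also $h(d_{ij})=D_{ij}$.
\end{proof}

\begin{lemma}\label{col}
\leavevmode
\begin{description}
\item[(i)] If $|\Omega|\le q$, then $R$ has an $\Omega$-colouring.
\item[(ii)] For every $\Omega$ there is $\kappa$ such that $R^\kappa$ has an $\Omega$-colouring.
\item[(iii)] $R$ has a $q\Lambda$-colouring.
\end{description}
\end{lemma}

\begin{proof}
The group $K$ acts freely on $\bar R$. Choose a representative of each orbit. For $s\in R$, let $k_s$ be the element of $K$ taking the relevant representative to $\bar s$. Then $k_{ks}=kk_s$ for $k\in K$.

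(i) Take a surjection $\phi:\Z_q\to\Omega$ and put $\chi(s)=k_s\phi(|s|)$. The first condition holds since $|ks|=|s|$. When $s_i$ runs through its block, $k_s$ is constant and $|s|$ runs through $\Z_q$. This gives the second condition.

(ii) Let $m=|\Omega|$ and $V=U\times\Z_m$, and let $\kappa$ be the projection. A member of $R^\kappa$ is a pair $(s,\xi)$ with $s\in R$ and $\xi\in\Z_m^\alpha$. Call two members of $\Z_m^\alpha$ equivalent if they differ in finitely many places, and choose a representative of each class. Put $\|\xi\|=\sum_i(\xi_i-\xi^0_i)$, where $\xi^0$ represents the class of $\xi$. Then $\|g\xi\|=\|\xi\|$ for $g\in G$, and $\|\xi\|$ runs through $\Z_m$ when one entry of $\xi$ does. So $\chi(s,\xi)=k_s\phi(\|\xi\|)$ is a colouring, for any bijection $\phi:\Z_m\to\Omega$.

(iii) It suffices to find $\mu:\bar R\to\Lambda$ that commutes with $K$ and takes all values when any one entry of a member of $\bar R$ is varied within $\bar R$. For then $\chi(s)=(\mu(\bar s),|s|)$ is a colouring with values in $\Lambda\times\Z_q\cong q\Lambda$.

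If $\alpha$ is infinite, let $\mu(\beta|_\alpha)$ be the sign of $\beta$. The action of $g$ replaces $\beta$ by $\beta\circ g^{-1}$, where $g$ is extended by fixing $*$. Changing the $i$th entry to $\beta(*)$ replaces $\beta$ by $\beta\circ[i,*]$. So $\mu$ is as required.

Let $\alpha$ be finite. For distinct $u,v\in\Z_5$, the other three elements of $\Z_5$ are
\[(u+v)/2,\qquad 2u-v,\qquad 2v-u.\]
Hence among any three distinct elements, exactly one is the mean of the other two. Moreover, if two entries of a repetition-free triple are fixed and the third varies, the mean occupies each of the three positions once. For $b\in\bar R$ let $\rho=b_3\circ\dots\circ b_{\alpha-1}$, a permutation of $\Z_5$ (the identity if $\alpha=3$). Let $\mu(b)$ be the position of the mean in $(\rho(b_0),\rho(b_1),\rho(b_2))$. Then $\mu$ commutes with $K$, and it takes all values when one of $b_0,b_1,b_2$ varies. When $b_i$ varies for some $i\ge3$, $\rho$ runs through all permutations of $\Z_5$, so again all values are taken.
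\end{proof}

Next we show that shallow sentences cannot count the copies of $\Omega$.

\begin{lemma}\label{game}
Let $\Omega$ be a $K$-set, let $M=2^{|\Omega^*|}$, and let $m,m'\ge M^n$. Then $\A(m\Omega)$ and $\A(m'\Omega)$ satisfy the same sentences of quantifier depth at most $n$. So do their direct powers $\A(m\Omega)^\omega$ and $\A(m'\Omega)^\omega$.
\end{lemma}

\begin{proof}
The $G$-set $(m\Omega)^*$ consists of $m$ copies of $\Omega^*$. So an element $X$ of $\A(m\Omega)$ is given by its {\it old part} $X^\circ\subseteq At\B-{\cal O}$ and its {\it layers} $X^{(l)}\subseteq\Omega^*$, $l<m$. The Boolean operations and the transpositions act on the old part and on each layer separately. The set $X\dn$ depends only on the old part and the union of the layers. All layers of $Y\up$ are equal, and neither they nor its old part depend on $m$.

For a tuple $\bar X=(X_1,\dots,X_k)$, call $(X_1^{(l)},\dots,X_k^{(l)})$ the {\it type} of $l$. For tuples $\bar X$ in $\A(m\Omega)$ and $\bar X'$ in $\A(m'\Omega)$ of the same length, write $\bar X\approx_d\bar X'$ if corresponding old parts are equal and each type occurs either equally often on the two sides or at least $M^d$ times on both. The empty tuples are related by $\approx_n$.

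Suppose $\bar X\approx_0\bar X'$, so that the same types occur on both sides. Consider the pairs $(X,X')$ that have equal old parts and satisfy $X^{(l)}=X'^{(l')}$ whenever $l$ and $l'$ have the same type. In such a pair each member determines the other. By the first paragraph, the set of these pairs is closed under all operations. It is therefore an isomorphism between subalgebras, and it takes $\bar X$ to $\bar X'$. So the two tuples satisfy the same equations.

Suppose $\bar X\approx_{d+1}\bar X'$, and add an element to one side, say to $\bar X$. We find an element on the other side that gives $\approx_d$. Take the same old part, and choose the layers separately for each type. The new element divides the indices of a given type into $M$ possibly empty parts. If the type occurs equally often on both sides, copy the sizes of these parts. Otherwise it occurs at least $M^{d+1}$ times on both sides, and some part has at least $M^d$ elements; set one such part aside. Match every other part, of size $p$ say, by $\min(p,M^d)$ indices. At least $M^d$ indices remain, and we match them with the part set aside.

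By induction on formulas, tuples related by $\approx_d$ satisfy the same formulas of depth at most $d$. For the direct powers, require $\approx_d$ in every coordinate. The same proof applies, because equations are evaluated coordinatewise and the new elements can be chosen coordinatewise.
\end{proof}

\section{Representable reducts of $\A_q$}\label{red}

By Lemmas \ref{colrep} and \ref{col}(iii), $\A(q\Lambda)$ is isomorphic to a set algebra. We compare $\A_q$ with it.

\begin{lemma}\label{reducts}
\leavevmode
\begin{description}
\item[(i)] The cylindric reducts of $\A_q$ and $\A(q\Lambda)$ are isomorphic.
\item[(ii)] If $\alpha$ is finite, this isomorphism can be chosen to preserve any given set of transpositions no two of which overlap.
\item[(iii)] Up to isomorphism, the cylindrification-free reduct of $\A(m\Theta)^\omega$ does not depend on $m\ge1$.
\end{description}
\end{lemma}

\begin{proof}
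Since $|\Theta|=|\Lambda|$, there is a bijection $\psi:\Theta^*\to\Lambda^*$ with $\pi\circ\psi=\pi$. Applied in each of the $q$ copies, any such $\psi$ induces an isomorphism of the cylindric reducts. This proves (i). The isomorphism preserves $p_{ij}$ if $\psi$ commutes with $[i,j]$.

For (ii), let $H\le G$ be generated by the given transpositions. They commute, so $H$ has no element of order $3$. Choose one member $gR$ from each $H$-orbit on ${\cal O}$. Its stabilizer in $H$ is $H_0=H\cap gKg^{-1}$. The subgroup $g^{-1}H_0g$ of $K$ has no element of order $3$, so it is trivial or generated by one transposition. A transposition in $K$ acts on each of $\Theta$ and $\Lambda$ by exchanging two points and fixing the third. Hence there is a bijection $\psi$ between the two fibres over $gR$ that commutes with $H_0$. The rule $\psi(ha)=h\psi(a)$, $h\in H$, extends it consistently to the fibres over the whole $H$-orbit of $gR$. The resulting $\psi$ commutes with $H$.

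For (iii), the decomposition into old part and layers shows that the cylindrification-free reduct of $\A(m\Theta)$ is a direct product ${\cal C}\times{\cal D}^m$, where ${\cal C}$ and ${\cal D}$ do not depend on $m$. Its $\omega$th power is isomorphic to ${\cal C}^\omega\times{\cal D}^\omega$.
\end{proof}

By Lemmas \ref{basic} and \ref{reducts}(i), $\A_q$ is a polyadic equality algebra.

\begin{proof}[Proof of Theorem \ref{alg}]
The number $M=2^{|\Theta^*|}=2^{r|{\cal O}|}$ does not depend on $q$. Let $m=M^n$, choose $q\ge rm$ coprime to $6$, and let $\A=(\A_q)^\omega$. Since $\A_q$ embeds into $\A$, Lemma \ref{nonrep}(ii) gives (i). We have $|m\Theta|\le q$, so $\A(m\Theta)^\omega$ is representable by Lemmas \ref{colrep} and \ref{col}(i). Now Lemma \ref{game} gives (ii). Lemma \ref{reducts} gives (iii), the representable algebras being $\A(q\Lambda)^\omega$ and $\A(m\Theta)^\omega$. Finally, Lemmas \ref{colrep} and \ref{col}(ii) give (iv), on taking $\omega$th powers.
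\end{proof}

\begin{proof}[Proof of Theorem \ref{cyl}]
Given $n$, choose $m$ and $q$ as in the previous proof. The cylindric reduct of $\A(m\Theta)$ is in $RCA_\alpha$. That of $\A((q+1)\Theta)$ is not, by Lemma \ref{nonrep}(i). By Lemma \ref{game}, no sentence of depth at most $n$ distinguishes them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{each}]
For finite $\alpha$ the set $U$ is finite, and hence so is $\A_q$. It is not representable by Lemma \ref{nonrep}(ii). Each $p_{ij}$ is representable in it by Lemma \ref{reducts}(ii).
\end{proof}

The clause about diagonals in Theorem \ref{main}(d) does not extend to arbitrary axiom sets. For distinct $i,j,k$, in a polyadic equality algebra $d_{ij}$ is the largest element $x$ such that $c_kx=x$ and $p_{ij}$ fixes everything below $x$. Indeed, $d_{ij}$ has this property by (P8). If $x$ has it, then $x\cdot d_{ik}=p_{ij}(x\cdot d_{ik})\le d_{jk}$, so $x\cdot d_{ik}\le d_{ij}$ and $x=c_k(x\cdot d_{ik})\le d_{ij}$. These definitions have depth $2$. After adding them, and $d_{ii}=1$, to an axiom set, one can eliminate the diagonals from all other axioms.

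\section{Three variables suffice}\label{var}

The proof of Theorem \ref{three} has two parts. First, finitely many elements that do not use all dimensions can be coded by a single element. Second, once this code is held in one variable, the remaining elements of a counterexample to an equation can be examined one after another with two more variables.

We work in abstract cylindric algebras and use the following standard facts \cite[Part I, Sections 1.2--1.5]{HMT}. The $c_i$ are additive and idempotent, commute with each other, and satisfy $x\le c_ix$. The elements fixed by $c_i$ form a Boolean subalgebra, and $c_i(x\cdot y)=x\cdot c_iy$ if $c_ix=x$. We have $c_id_{ij}=1$ and $d_{ij}\cdot d_{ik}\le d_{jk}$, and $c_kd_{ij}=d_{ij}$ for $k\notin\{i,j\}$. For $i\ne j$, $\s^i_j$ is a Boolean endomorphism. Its values are fixed by $c_i$, it fixes every element fixed by $c_i$, and it commutes with $c_k$ for $k\notin\{i,j\}$. Finally, $d_{ij}\cdot\s^i_jx=d_{ij}\cdot x$. It follows that
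\begin{equation}\label{back}
\s^j_i\s^i_jx=x\qquad\mbox{whenever }c_jx=x.
\end{equation}

\begin{lemma}\label{code}
Let $\A$ be a cylindric algebra of dimension $\alpha$, let $2\le\nu\le\alpha$ be finite, and let $u$ be a nonzero element of $\A$. Let $P$ be a finite set of elements, each fixed by some $c_i$ with $i<\nu$. Then there are elements $y,z$ such that
\begin{itemize}
\item $z\cdot u\ne0$ and $c_iz=z$ for all $i<\nu$, and
\item $z$ and all $b\cdot z$, $b\in P$, lie in the subalgebra generated by $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Sg(X)$ denote the closure of $X$ under the Boolean operations and the $c_i,d_{ij}$ with $i,j<\nu$. For $l\le\nu$, let $N_l$ be the Boolean algebra of the elements fixed by all $c_h$ with $l\le h<\nu$. If $c_ib=b$ and $i<\nu-1$, then $\s^{\nu-1}_ib\in N_{\nu-1}$, and this element generates $b$ by (\ref{back}). So there is a finite $P_{\nu-1}\subseteq N_{\nu-1}$ with $P\subseteq Sg(P_{\nu-1})$.

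Let $1\le l<\nu$, and let a finite $P_l\subseteq N_l$ be given. We construct a finite $P_{l-1}\subseteq N_{l-1}$ and an element $y_l\in N_{l+1}$ with
\begin{equation}\label{step}
y_l\cdot d_{l-1,l}=0\qquad\mbox{and}\qquad P_l\subseteq Sg(P_{l-1}\cup\{y_l\}).
\end{equation}
Write $i=l-1$. Let $b_0,\dots,b_{n-1}$ be the atoms of the Boolean algebra generated by $P_l$, and put
\[b'_k=\s^i_lb_k,\qquad e_k=c_ib_k,\qquad P_{l-1}=\{e_k:k<n\},\qquad y_l=\sum_{h<k<n}b_h\cdot b'_k.\]
(In a set algebra, the $b_k$ colour the values of $v_i$, and $y_l$ says that $v_i$ has a smaller colour than $v_l$.) Then $P_{l-1}\subseteq N_{l-1}$ and $y_l\in N_{l+1}$. Also $y_l\cdot d_{il}=0$, because $d_{il}\cdot b'_k\le b_k$.

Let $u_k=\sum_{k\le h<n}b_h$, so that $u_0=1$ and $u_n=0$. Each $b'_j$ is fixed by $c_i$, and each $e_h$ and $b_j$ by $c_l$. Using (\ref{back}), we obtain for $k<n$
\[\s^l_i\,c_i(u_k\cdot y_l)=\s^l_i\sum_{k\le h<j<n}e_h\cdot b'_j=\sum_{k\le h<j<n}e_h\cdot b_j.\]
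The last sum lies between $e_k\cdot u_{k+1}$ and $u_{k+1}$. Since $b_k\le e_k$, the elements $u_k$ and $u_{k+1}$ agree below $-e_k$. Therefore
\[u_{k+1}=e_k\cdot\s^l_i\,c_i(u_k\cdot y_l)+(-e_k)\cdot u_k.\]
By induction all $u_k$, and hence all $b_k=u_k\cdot-u_{k+1}$, lie in $Sg(P_{l-1}\cup\{y_l\})$. This proves (\ref{step}).

Repeating this step, we reach a finite $P_0\subseteq N_0$ such that $P$ is contained in $Sg(P_0\cup\{y_1,\dots,y_{\nu-1}\})$. Let $z=y_0$ be an atom of the Boolean algebra generated by $P_0$ with $z\cdot u\ne0$.

We store the $y_l$ in disjoint regions. For $l<\nu$ put $\delta_l=\prod_{l<h<\nu}d_{lh}$. Put $\eta_0=\delta_0$, and $\eta_l=\delta_l\cdot-d_{l-1,l}$ for $l\ge1$. If $l<l'$ then $\delta_l\le d_{l'-1,l'}$, so the $\eta_l$ are pairwise disjoint. Let
\[y=\sum_{l<\nu}y_l\cdot\delta_l.\]
By (\ref{step}), $y_l\cdot\delta_l\le\eta_l$, and so $y\cdot\eta_l=y_l\cdot\delta_l$. As $y_l\in N_{l+1}$,
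\[c_{l+1}\cdots c_{\nu-1}(y\cdot\eta_l)=y_l\cdot c_{l+1}\cdots c_{\nu-1}\delta_l=y_l.\]
Thus $z,y_1,\dots,y_{\nu-1}\in Sg(\{y\})$. Since $z\in N_0$, the set $\{x:x\cdot z\in Sg(\{y\})\}$ is closed under the operations defining $Sg$. It contains the $y_l$. It contains $P_0$, because $x\cdot z\in\{0,z\}$ for $x\in P_0$. Hence it contains $P$.
\end{proof}

Let ${\cal V}$ be either the class of all cylindric algebras or the class of all polyadic equality algebras of dimension $\alpha$.

\begin{lemma}\label{sent}
Suppose that an equation $t=0$ fails in $\A\in{\cal V}$. Then there is a sentence $\psi$ with three variables such that $\A\models\psi$ and $t=0$ fails in every member of ${\cal V}$ satisfying $\psi$.
\end{lemma}

\begin{proof}
We treat the polyadic case. In the cylindric case, ignore the transpositions and let the group $H$ below be trivial.

Choose a finite $\nu$ with $2\le\nu\le\alpha$ exceeding all indices in $t$. Fix an evaluation in $\A$ with $t^\A\ne0$, where $\sigma^\A$ denotes the value of a subterm $\sigma$ of $t$. The $p_{ij}$ with $i,j<\nu$ generate a group $H$ of Boolean automorphisms of $\A$. This group is finite: by (P5) and (P6), a word in which some $p_{ij}$ occurs twice can be shortened. Write each member of $H$ as a fixed word, and let $o(x)$ be the term $\sum_{g\in H}g(x)$. It is additive in every member of ${\cal V}$.

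Let $F$ be a finite Boolean subalgebra of $\A$ that contains all $\sigma^\A$ and is closed under $H$. Apply Lemma \ref{code} to $u=t^\A$ and $P=\{c_ix:x\in F,\ i<\nu\}$. We obtain $y$ and $z$, with $z=\zeta(y)$ for some term $\zeta$. For distinct $i,j<\nu$, (P3) and (P8) give
\begin{equation}\label{fix}
p_{ij}z=p_{ij}c_i(z\cdot d_{ij})=c_j(z\cdot d_{ij})=z.
\end{equation}
So $H$ permutes the atoms of the finite Boolean algebra $\{x\cdot z:x\in F\}$. Let $a_1,\dots,a_m$ represent the orbits. Then $o(a_1),\dots,o(a_m)$ are pairwise disjoint and their sum is $z$.

For each subterm $\sigma$ and each $l$, the element $\sigma^\A\cdot o(a_l)$ is a sum of atoms from the orbit of $a_l$. So there is a unary term $\sigma_l$ with
\[\sigma_l(a_l)=\sigma^\A\cdot o(a_l).\]
This element has the form $x\cdot z$ with $x\in F$, and $c_i(x\cdot z)=c_ix\cdot z$ for $i<\nu$. Hence there are unary terms $\gamma_{i\sigma l}$ with $c_i\sigma_l(a_l)=\gamma_{i\sigma l}(y)$.

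Regard $x$ and $y$ now as variables, and let $\Phi_l(x,y)$ be the conjunction of the following conditions. They are imposed for all $i,j<\nu$, whenever the terms carrying the subscript $l$ are subterms of $t$.
\begin{description}
\item[(a)] $\sigma_l(x)\le o(x)$.
\item[(b)] $(\sigma+\tau)_l(x)=\sigma_l(x)+\tau_l(x)$, \ and $(-\sigma)_l(x)=o(x)\cdot-\sigma_l(x)$.
\item[(c)] $(d_{ij})_l(x)=o(x)\cdot d_{ij}$, \ and $(p_{ij}\sigma)_l(x)=p_{ij}\sigma_l(x)$.
\item[(d)] $c_i\sigma_l(x)=\gamma_{i\sigma l}(y)$, \ and $(c_i\sigma)_l(x)=o(x)\cdot\sum_{k=1}^m\gamma_{i\sigma k}(y)$.
\item[(e)] $c_i\zeta(y)=\zeta(y)$.
\item[(f)] $t_l(x)\ne0$, provided that $t_l(a_l)\ne0$ in $\A$.
\end{description}
Then $\Phi_l(a_l,y)$ holds in $\A$. For the second part of (d), note that
\[c_i\sigma^\A\cdot z=c_i(\sigma^\A\cdot z)=\sum_kc_i\sigma_k(a_k).\]
Condition (f) is imposed for at least one $l$, since $t^\A\cdot z\ne0$.

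Let $\Psi_l(v,w,y)$ be the quantifier-free formula
\[v\le w\ \wedge\ \Phi_l(w\cdot-v,\,y)\ \wedge\ o(v)\cdot o(w\cdot-v)=0.\]
We let $\psi$ say that there are $y$ and $w_0,\dots,w_m$ such that
\[w_0=0,\qquad\Psi_l(w_{l-1},w_l,y)\ \ (1\le l\le m),\qquad o(w_m)=\zeta(y).\]
Each condition involves only $y$ and at most two consecutive $w_l$. So $\psi$ can be written with three variables, as
\[\exists y\exists v\Bigl(v=0\wedge\exists w\bigl(\Psi_1(v,w,y)\wedge\exists v(\Psi_2(w,v,y)\wedge\exists w(\cdots))\bigr)\Bigr).\]
It holds in $\A$, with $w_l=a_1+\dots+a_l$.

Suppose that $\psi$ holds in $\A'\in{\cal V}$, with witnesses $y',w'_0,\dots,w'_m$. Put $a'_l=w'_l\cdot-w'_{l-1}$ and $z'=\zeta(y')$. Then $\Phi_l(a'_l,y')$ holds for each $l$. By additivity of $o$, the $o(a'_l)$ are pairwise disjoint and their sum is $z'$. By (e) and the computation (\ref{fix}), $z'$ is fixed by all $c_i$ and $p_{ij}$ with $i,j<\nu$. Give each variable $\xi$ of $t$ the value $\sum_l\xi_l(a'_l)$ in $\A'$. We claim that
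\[\sigma^{\A'}\cdot z'=\sum_l\sigma_l(a'_l)\qquad\mbox{for every subterm $\sigma$ of $t$}.\]
For variables this follows from (a). The Boolean steps follow from (a), (b) and the disjointness of the $o(a'_l)$. The steps for $d_{ij}$ and $p_{ij}$ follow from (c) and $p_{ij}z'=z'$. For $c_i\sigma$, the induction hypothesis and the first part of (d) give
\[c_i\sigma^{\A'}\cdot z'=c_i(\sigma^{\A'}\cdot z')=\sum_k\gamma_{i\sigma k}(y').\]
This element is below $z'=\sum_lo(a'_l)$, so it equals $\sum_l(c_i\sigma)_l(a'_l)$ by the second part of (d). The claim is proved, and (f) now gives $t^{\A'}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The class ${\cal V}$ is defined by equations with at most three variables, and over ${\cal V}$ every equation is equivalent to one of the form $t=0$. Let ${\cal W}\subseteq{\cal V}$ be a variety. For each equation $t=0$ true in ${\cal W}$, add to the axioms of ${\cal V}$ the negations of all sentences $\psi$ that Lemma \ref{sent} provides for this equation. These negations are true in ${\cal W}$, and each member of ${\cal V}-{\cal W}$ violates one of them. So we have a three-variable axiom set for ${\cal W}$.

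For the lower bound, let ${\cal F}$ consist of $0$, $1$, the seven points $p$ of the Fano plane, and seven further elements $-p$. For each line, make $0$, $1$ and the six elements $p,-p$ with $p$ on the line into a Boolean algebra whose atoms are the points of the line. Call these seven algebras {\it cells}. Any two elements lie in a common cell, and two cells meet in a common subalgebra $\{0,1,p,-p\}$. So $+$ and $-$ are well defined on ${\cal F}$. It is not a Boolean algebra, as it has $16$ elements and seven atoms.

Let ${\cal F}'$ be the eight-element Boolean algebra. Expand both algebras by letting all $c_i$ and $p_{ij}$ be the identity and all $d_{ij}$ be $1$. Then ${\cal F}'$ is the cube of the set algebra with a one-element base, so it is representable.

Let $h$ be an isomorphism from a cell onto ${\cal F}'$, and let $x,y$ lie in that cell. We claim that $(x,y)$ and $(hx,hy)$ satisfy the same two-variable formulas. This is clear for equations. In the quantifier step we keep, say, $x$. A new element of ${\cal F}'$ is matched by its preimage under $h$. A new element of ${\cal F}$ lies in a cell together with $x$, and this cell has an isomorphism onto ${\cal F}'$ taking $x$ to $hx$, which provides the match. Hence ${\cal F}$ and ${\cal F}'$ satisfy the same two-variable sentences. Their cylindric reducts then do so too, and the lower bound follows for both varieties.
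\end{proof}

The axioms obtained here are universal sentences, although not prenex ones. So the word ``prenex'' cannot be omitted from Theorem \ref{main}(d).

\section{On the construction}\label{last}

Splitting an atom into more parts than a representation can accommodate is the method of Andr\'eka \cite{An}. Colouring by sums, and enlarging the base in order to represent the diagonal-free reduct, also come from there. The use of nonrepresentable algebras whose small subalgebras are representable goes back to J\'onsson \cite{J91}. The idea of altering the transpositions on the parts of a split atom, so that a parity condition is violated, is that of \cite{ANT} and its predecessors, including \cite{ANS}. The counting strategy in Lemma \ref{game} is the usual one for monadic quantifiers over a finite set, and Egrot and Hirsch use it for Theorem B.

The construction has two new features. In infinite dimension, the earlier split atoms have infinitely many disjoint images under transpositions. One can then store different parts in different images, and two generators recover all the parts \cite[Section 10]{ANT}. Our atom $R$ is fixed by every transposition, which leaves no room for this. The charts let the algebra determine the length of the lines of $R$ in spite of this symmetry. In finite dimension, we replace parity by divisibility by $3$. The actions $\Lambda$ and $\Theta$ are isomorphic on each subgroup of order $2$, so no single transposition detects the alteration.

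Egrot and Hirsch observe in \cite{EH} that two reusable variables can count the atoms of a finite algebra, and the sentence $\psi$ of Lemma \ref{sent} reuses variables in that manner. Lemma \ref{code} belongs to the study of when finitely generated cylindric algebras are one-generated; see \cite[2.3.22--2.3.23]{HMT} and \cite{AN}. Non-Boolean algebras whose two-generated subalgebras are Boolean, such as ${\cal F}$, are due to Diamond and McKinsey \cite{DM}; see also Quackenbush \cite{Q}.

We have proved Theorem \ref{main}(c) only for finite $\alpha$. For $\alpha=3$ it is best possible, since two overlapping transpositions generate the third one by (P5) and (P6).

\begin{problem}
Let $4\le\alpha<\omega$. Must every axiom set for $RPEA_\alpha$ contain sentences of arbitrarily large depth whose transpositions generate the whole symmetric group on $\alpha$? Does Theorem \ref{main}(c) hold for infinite $\alpha$?
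\end{problem}

Lemma \ref{code} codes binary relations by a ternary one, and relation algebras have no such elements. So our method does not decide the following question of Hirsch and Hodkinson \cite{HH}; see \cite{EH2} for a possible approach.

\begin{problem}
Do the representable relation algebras have a first-order axiom set with finitely many variables?
\end{problem}

\end{document}
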